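\documentclass[10pt, leqno]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\L}{\mathbb{L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\title{Nonorientable maximal surfaces of every admissible genus and degree in the Lorentz-Minkowski 3-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the possible degrees of the Gauss map of a complete nonorientable maximal surface with singularities (maxface) in Lorentz-Minkowski 3-space.
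In genus $\gamma$ they are exactly the even integers $d\geq\gamma+2$, and each of them is attained by a surface with one end.
\end{abstract}

\section*{Introduction}
The global theory of nonorientable minimal surfaces in Euclidean 3-space $\R^3$ began with the M\"obius strip of W. H. Meeks III \cite{M} in 1981.
A once-punctured Klein bottle followed in 1993, due to F. J. L\'opez \cite{L}, and L\'opez and F. Mart\'in \cite{LM} obtained one-ended examples of every genus.
Recently A. Alarc\'on and L\'opez \cite{AL} showed that every parabolic conformal type of finite topology occurs, without prescribing the total curvature.

Spacelike surfaces of zero mean curvature in Lorentz-Minkowski 3-space $\L^3$ are called maximal.
They have a Weierstrass-type representation \cite{Ko}, but a complete regular one is a plane \cite{C}.
One therefore works with the maxfaces of M. Umehara and K. Yamada \cite{UY}, which may have singular points but no branch points.
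Orientable maxfaces of high genus can be found in \cite{BBK} and \cite{CDKM}, among others.

S. Fujimori and L\'opez \cite{FuL} proved that the Gauss map of a complete nonorientable maxface has even degree, at least four.
They found M\"obius strips of each such degree and two Klein bottles of degree four.
Further examples of genus one are due to S. Kaneda \cite{Ka}.
For each $\gamma\geq2$, Fujimori and Kaneda \cite{FK} gave two one-ended examples of genus $\gamma$.
Their end has multiplicity $\gamma+1$ and their Gauss map has degree $2\gamma$.
To our knowledge, no smaller degree has been obtained in any genus $\gamma\geq4$.

In this paper we prove that \emph{a one-ended complete nonorientable maxface of genus $\gamma$ whose end has multiplicity $\mu$ exists if and only if $\mu\geq3$ and $\gamma+\mu$ is odd} (Theorem \ref{th:main}).
It follows that, whatever the number of ends, the degrees occurring in genus $\gamma$ are exactly the even integers $d\geq\gamma+2$ (Corollary \ref{co:main}).
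The least degree is thus $\gamma+2$ for even $\gamma$ and $\gamma+3$ for odd $\gamma$.
We do not count the surfaces of a given type, nor do we determine the possible multiplicities when there are several ends.

We solve the period problem in two different ways.
For even genus we insert alternating branch points into the Klein bottle data of \cite{FuL} and compute a Brouwer degree.
The model for this is the theory of the higher genus Chen-Gackstatter surfaces, due to K. Sato \cite{S} and to M. Weber and M. Wolf \cite{WW}.
The closest argument is that of R. Bardhan, I. Biswas, Fujimori and P. Kumar \cite{BBFK}: the identity \eqref{eq:id} and its use to exclude collisions of branch points appear in their Section 3.
In our setting there is one more period, which must be shown to change sign.
Lemma \ref{le:sign} does this by extending a sign computation of \cite{FK} to any number of branch points.
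For odd genus we attach small necks to a M\"obius strip near a point of self-tangency.
This is a spinor version of M. Traizet's opening of nodes \cite{T}, a method applied to orientable maxfaces in \cite{CDKM}.
The necks sit at the zeros of a Hermite polynomial, a configuration used for helicoidal minimal surfaces by Traizet and Weber \cite{TW}.

Section \ref{sec:pre} collects the basic facts, proves the necessary conditions and states the main theorem.
The surfaces of even genus are constructed in Section \ref{sec:even}, and those of odd genus in Section \ref{sec:odd}.
Section \ref{sec:sym} determines the symmetries of the examples with $\mu=3$.

\section{Preliminaries}\label{sec:pre}
We write $\L^3$ for $\R^3$ with the metric $dx_1^2+dx_2^2-dx_3^2$.
The following theorem may be taken as the definition of a maxface.

\begin{Thm}[Weierstrass-type representation \cite{Ko, UY}]
Let $g$ be a meromorphic function with $|g|\not\equiv1$ and $\eta$ a holomorphic $1$-form on a Riemann surface $M$, such that $(1+|g|^2)^2|\eta|^2$ is a Riemannian metric. Put
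\[
\Phi=(\phi_1,\phi_2,\phi_3)=\bigl((1+g^2)\eta,\ i(1-g^2)\eta,\ 2g\eta\bigr).
\]
If $\Phi$ has no real periods, then $f=(x_1,x_2,x_3)=\Re\int\Phi:M\to\L^3$ is a maxface, with first fundamental form $(1-|g|^2)^2|\eta|^2$. Every maxface arises in this way.
\end{Thm}

We call $g$ the Gauss map. With $F=x_1+ix_2$ we have
\[
dF=g^2\eta+\bar\eta,\qquad dx_3=\Re\phi_3,
\]
and the period problem asks that these two forms be exact.

A maxface is \emph{complete} if its first fundamental form agrees with a complete Riemannian metric outside a compact set.
This holds exactly when $M$ is a compact Riemann surface $\overline M$ with finitely many punctures, $g$ and $\eta$ are meromorphic on $\overline M$, and at each puncture $\Phi$ has a pole and $|g|\neq1$ (see \cite{UY, FuL}).
If the pole has order $\mu+1$, then $\mu\geq1$ is the \emph{multiplicity} of the end.

A \emph{nonorientable maxface} is the map $f':M/\langle I\rangle\to\L^3$ induced by a maxface $f$ with $f\circ I=f$, where $I$ is an antiholomorphic involution of $M$ without fixed points.
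The condition $f\circ I=f$ is equivalent to $I^*\Phi=\overline\Phi$, that is, to
\begin{equation}\label{eq:I}
g\circ I=1/\bar g,\qquad I^*\eta=\overline{g^2\eta}.
\end{equation}
We call $f'$ complete if $f$ is.
Its genus is then $\gamma=1+\operatorname{genus}(\overline M)$, and each of its ends corresponds to a pair of punctures exchanged by $I$.

\begin{Thm}[{\cite[Introduction and Theorem A]{FuL}}]
If a complete nonorientable maxface has genus $\gamma$ and ends of multiplicities $\mu_1,\dots,\mu_N$, then
\begin{equation}\label{eq:JM}
\deg g=\gamma-2+\sum_{j=1}^N(\mu_j+1),
\end{equation}
and this number is even.
\end{Thm}

The next obstruction extends the low genus arguments of \cite{FuL}.

\begin{Prop}\label{pr:three}
If a complete nonorientable maxface has only one end, then its multiplicity is at least $3$.
\end{Prop}

\begin{proof}
Let $q$ and $I(q)$ be the punctures.
The residues of $\Phi$ are real because there are no real periods, and they are conjugate to each other because $I^*\Phi=\overline\Phi$.
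Their sum is zero, so both vanish.

After exchanging the punctures and applying a Lorentzian isometry, we may assume that $g$ has a zero at $q$, of order $l\geq1$.
Then $\eta$ has a pole of order $\mu+1$ at $q$.
The nonzero form $\phi_3$ has no real periods, so it is not holomorphic on $\overline M$.
Hence it has a pole at $q$, of order $\mu+1-l\geq2$.
If $\mu\leq2$, this forces $\mu=2$ and $l=1$.
But then $g^2\eta$ has a simple pole at $q$, a contradiction.
\end{proof}

\begin{Thm}[Main theorem]\label{th:main}
Let $\gamma$ and $\mu$ be positive integers.
There is a one-ended complete nonorientable maxface of genus $\gamma$ whose end has multiplicity $\mu$ if and only if $\mu\geq3$ and $\gamma+\mu$ is odd.
\end{Thm}

Necessity follows from Proposition \ref{pr:three} and the evenness of $\deg g=\gamma-1+\mu$.
Sufficiency is the content of Theorems \ref{th:even} and \ref{th:odd} below.

\begin{Cor}\label{co:main}
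There is a complete nonorientable maxface of genus $\gamma\geq1$ with Gauss map of degree $d$ if and only if $d$ is even and $d\geq\gamma+2$.
It can then be chosen with one end.
\end{Cor}

\begin{proof}
The sum in \eqref{eq:JM} is at least $4$, trivially if $N\geq2$ and by Proposition \ref{pr:three} if $N=1$.
For the converse, take $\mu=d-\gamma+1$ in Theorem \ref{th:main}.
\end{proof}

\section{Existence for even genus}\label{sec:even}
Let $k=\gamma-1$ be odd, and let $\mathcal X_k=\{b\in\R^k \mid 1<b_1<\dots<b_k\}$.
For $b\in\mathcal X_k$ let $\overline{M_b}$ be the compact Riemann surface of
\begin{equation}\label{eq:data}
g^2=z\left(\frac{z+1}{z-1}\right)^2R(z),\qquad
R(z)=\prod_{j=1}^k\left(\frac{z-b_j}{b_jz+1}\right)^{(-1)^{j-1}}.
\end{equation}
It is branched over $0$, $\infty$, $b_j$ and $-1/b_j$, so its genus is $k$.
Remove the two points over $0$ and $\infty$ to get $M_b$, and define
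\[
\omega=(1-z^{-2})\,dz,\qquad \eta=\frac{i\omega}{g},\qquad I(z,g)=\left(-\frac1{\bar z},\frac1{\bar g}\right).
\]
Since $k$ is odd, $I$ is well defined.
It has no fixed points, and \eqref{eq:I} holds.
By Table \ref{tab}, $(1+|g|^2)^2|\eta|^2$ is a Riemannian metric on $M_b$, the end has multiplicity $3$, and $\deg g=k+3$.
For $k=1$ these are the Klein bottle data of \cite{FuL}.

\begin{table}[h]
\centering
\begin{tabular}{c|cccccc}
$z$&$0$&$\infty$&$b_{\rm odd},\,-1/b_{\rm even}$&$b_{\rm even},\,-1/b_{\rm odd}$&$-1$&$1$\\ \hline
$g$&$0^1$&$\infty^1$&$0^1$&$\infty^1$&$0^1\times2$&$\infty^1\times2$\\
$\eta$&$\infty^4$&$\infty^2$&&$0^2$&&$0^2\times2$
\end{tabular}
\caption{The divisors of $g$ and $\eta$ on $\overline{M_b}$.}\label{tab}
\end{table}

\begin{Thm}[Existence, even genus]\label{th:even}
For each odd $k\geq1$ there is $b\in\mathcal X_k$ for which the data above define a one-ended complete nonorientable maxface of genus $k+1$ with $\mu=3$.
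Moreover, such a maxface of genus $k+1$ exists for every odd $\mu\geq3$.
\end{Thm}

The proof needs several lemmas.
Put $e_0=(0,b_1)$, $e_j=(b_j,b_{j+1})$ for $0<j<k$, and $e_k=(b_k,\infty)$.
On the upper half-plane $\HH$ take the branch of $g$ which is positive to the right of $b_k$, and define
\begin{equation}\label{eq:lp}
\ell_j(b)=\int_{e_j}\bigl(|g|-|g|^{-1}\bigr)\,\omega\quad(0<j<k),\qquad
p(b)=\Re\int_{b_k}^{i}dF.
\end{equation}

\begin{Lem}\label{le:red}
If $\ell_1=\dots=\ell_{k-1}=p=0$, then the period problem is solved.
\end{Lem}

\begin{proof}
The form $\phi_3=2i\omega$ is exact.
Let $F$ be the primitive of $dF=i(g\omega-\overline{\omega/g})$ on $\HH$ with $F(b_k)=0$.
Along the real axis, $dF$ equals $\pm i(|g|-|g|^{-1})\omega$ where $g^2>0$, and $\pm(|g|-|g|^{-1})\omega$ where $g^2<0$.
Hence $F(b_j)=0$ for all $j$.

The map $J(z)=-1/z$ preserves $\HH$ and fixes $i$.
We have $J^*\omega=-\omega$, $g^2\circ J=1/g^2$ and $g(i)^2=1$.
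So $g\circ J=1/g$ and $J^*dF=-\overline{dF}$.
Thus $F\circ J+\overline F$ is the constant $2\Re F(i)=2p=0$, and $F(-1/b_j)=0$ for all $j$.

Each real interval between consecutive branch values has an endpoint among the $b_j$ and $-1/b_j$.
So $F$ maps it into the imaginary axis if $g^2>0$ on it, and into the real axis if $g^2<0$.
Now $M_b$ is tiled by four copies of $\HH$, which are permuted by
\begin{equation}\label{eq:kappa}
\kappa_1(z,g)=(z,-g),\qquad\kappa_2(z,g)=(\bar z,\bar g),
\end{equation}
and $\kappa_1^*dF=-dF$, $\kappa_2^*dF=-\overline{dF}$.
The rules $F\circ\kappa_1=-F$ and $F\circ\kappa_2=-\overline F$ therefore extend $F$ to a continuous primitive of $dF$ on $M_b$.
\end{proof}

For a finite union $D$ of bounded intervals with disjoint closures, of total length $|D|$, put
\[
h_D(z)=\exp\left(\frac12\int_D\frac{dt}{t-z}\right)
=1-\frac{|D|}{2z}+\left(\frac{|D|^2}8-\frac12\int_Dt\,dt\right)\frac1{z^2}+\cdots.
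\]
Its square is the product of the factors $(z-\beta)/(z-\alpha)$ over the components $(\alpha,\beta)$ of $D$.
Its boundary values from $\HH$ are $i|h_D|$ on $D$ and are real elsewhere.
Taking residues at infinity, we get
\begin{equation}\label{eq:id}
\int_D|h_D|\,dz=\int_D|h_D|^{-1}dz=\frac\pi2|D|,\qquad
\int_Dz|h_D|\,dz\leq\frac\pi2\int_Dt\,dt.
\end{equation}
Set
\[
E=e_0\cup e_2\cup\dots\cup e_{k-1},\qquad m(b)=|E|=b_1-b_2+\dots+b_k>1.
\]
Then
\begin{equation}\label{eq:g}
g=\frac{z(z+1)}{z-1}\,\frac{h_E}{\sqrt T},\qquad
T(z)=\exp\int_E\frac{z\,dt}{1+tz}.
\end{equation}
For $z>0$ the last integrand is positive and decreasing in $t$, and $E\supset(0,1)$. Hence
\begin{equation}\label{eq:T}
1+z\leq T(z)\leq1+mz\qquad(z>0).
\end{equation}

\begin{Lem}\label{le:sign}
If $m(b)=2$, then $p(b)>0$.
For each $L$ there is $m_1\in(1,2)$ such that $p(b)<0$ whenever $m(b)=m_1$ and $b_k\leq L$.
\end{Lem}

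\begin{proof}
Since $J^*(g\omega)=-\omega/g$, we have
\[
p=\Re\int_{b_k}^i i\left(g+\frac1g\right)\omega=\Im\int_{-1/b_k}^{b_k}g\omega,
\]
along paths in $\HH$.
By \eqref{eq:g}, $g\omega=h_E(z^{-1}+\psi)\,dz$, where
\[
\psi(z)=\frac{(1+z)^2T^{-1/2}-1}{z}
\]
is holomorphic and real on $(-1/b_k,\infty)$.
The last path and its mirror image together encircle $E$ clockwise, and $h_E(\infty)=1$.
So $\Im\int h_E\,dz/z=-\pi$, and
\[
p=\int_E\psi\,|h_E|\,dz-\pi.
\]
If $m=2$, then $T<(1+z)^2$ by \eqref{eq:T}.
So $\psi>1$ on $E$, and $p>0$ by \eqref{eq:id}.

In general \eqref{eq:T} gives $\psi\leq((1+z)^{3/2}-1)/z\leq\frac32+\frac38z$.
Also $\int_Et\,dt\leq\frac12+(m-1)L$.
By \eqref{eq:id},
\[
\frac p\pi\leq\frac{3m}4+\frac3{16}\left(\frac12+(m-1)L\right)-1,
\]
and the right-hand side tends to $-5/32$ as $m\to1$.
\end{proof}

Write $u=\log|g|$, so that $\ell_j=\int_{e_j}2\sinh u\;\omega$.

\begin{Lem}\label{le:mono}
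Let $k$ be odd and $1\leq b_1<\dots<b_k$.
On $e_j\cap(1,\infty)$ we have $u'<0$ if $j$ is even, and $u'>0$ wherever $u\leq0$ if $j$ is odd.
In particular, $u$ has at most one zero on this interval.
If $b_1=1$, then $u>0$ on $e_1$.
\end{Lem}

\begin{proof}
Put $z=\tan\vartheta$, $b_i=\tan\vartheta_i$, $\vartheta_0=\pi/4$ and $\vartheta_{k+1}=\pi/2$.
For $\pi/4<\vartheta<\pi/2$ the numbers $\lambda_i=-\log|\tan(\vartheta-\vartheta_i)|$ are positive and decrease with $|\vartheta-\vartheta_i|$.
On $e_j$ we have
\begin{align*}
2u&=2\lambda_0+\sum_{i=1}^{k+1}(-1)^i\lambda_i,\\
\frac{du}{d\vartheta}&=-2\cosh\lambda_0-\sum_{i=1}^{j}(-1)^i\cosh\lambda_i+\sum_{i=j+1}^{k+1}(-1)^i\cosh\lambda_i.
\end{align*}
If $j$ is even, grouping the terms of each sum in pairs gives $du/d\vartheta<0$.

Let $j$ be odd, and put $\Lambda=\lambda_1-\lambda_2+\dots+\lambda_j$.
Then $2u>2\lambda_0-\Lambda$.
This proves the last assertion, where $\Lambda=\lambda_1=\lambda_0$.
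The set $(0,\lambda_1)\cup(\lambda_2,\lambda_3)\cup\dots\cup(\lambda_{j-1},\lambda_j)$ has measure $\Lambda$.
Integrating the increasing function $\sinh$ over it, we obtain
\[
\cosh\lambda_1-\cosh\lambda_2+\dots+\cosh\lambda_j\geq\cosh\Lambda.
\]
The sum over $i>j$ in $du/d\vartheta$ exceeds $1$.
If $u\leq0$, then $\Lambda>2\lambda_0$, and therefore
\[
\frac{du}{d\vartheta}>-2\cosh\lambda_0+\cosh2\lambda_0+1=2\cosh\lambda_0\,(\cosh\lambda_0-1)>0.\qedhere
\]
\end{proof}

For $k\geq3$ we now allow $b_{k-1}=b_k$, in which case the last two factors of $R$ cancel. Put
\[
w=b_k-b_{k-1},\qquad
Z=\{1<b_1<\dots<b_{k-1}\leq b_k \mid \ell_1=\dots=\ell_{k-2}=0,\ m\leq2\}.
\]
Note that no condition is imposed on $\ell_{k-1}$.

\begin{Lem}\label{le:cpt}
On $Z$ we have $b_k\leq9k-7$.
If a sequence in $Z$ converges to $b^*\in\R^k$ with $m(b^*)>1$, then one of the following holds.
\begin{enumerate}
\item[\rm(i)] $b^*\in\mathcal X_k$.
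\item[\rm(ii)] $1<b_1^*<\dots<b_{k-1}^*=b_k^*$, and $\ell_{k-1}>0$ for all late terms with $w>0$.
\item[\rm(iii)] $1<b_1^*=\dots=b_{k-1}^*<b_k^*$, and $\ell_{k-1}<0$ for all late terms. In this case $b^*$ is determined by $m(b^*)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $j\leq k-2$ be odd and $z=b_j+x\in e_j$.
Since $|E|\leq2$, we have $h_E^2\geq x/(x+2)$.
By \eqref{eq:g} and \eqref{eq:T},
\[
|g|^2\geq\frac{z^2}{1+2z}\cdot\frac x{x+2}\geq\frac{x+1}3\cdot\frac{x}{x+2}\geq\frac x6.
\]
The function $\sqrt{x/6}-\sqrt{6/x}$ is increasing and has integral zero over $(0,18)$, and the weight $1-z^{-2}$ is increasing.
So $\ell_j=0$ implies $|e_j|\leq18$.
Hence $b_k\leq2+9(k-1)$.

Now take a convergent sequence.
A \emph{cluster} is a maximal set of indices $j$ with the same limit $b_j^*$.
In the limit, the factors of $R$ in a cluster of even size cancel, and those in a cluster of odd size leave one factor.
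So, away from the points $b_j^*$, the function $u$ converges to the function $u^*$ of the configuration formed by the limits of the odd clusters.
Lemma \ref{le:mono} applies to $u^*$, and removing pairs of points does not change the parity of the index of an interval.

Suppose that $e_j$ does not collapse.
Grouping consecutive factors of $R$ in pairs gives the uniform bound
\[
|g|^{\pm1}(1-z^{-2})\leq C\bigl((z-b_j)(b_{j+1}-z)\bigr)^{-1/2}\quad\text{on }e_j.
\]
Hence $\ell_j$ converges to the integral of $2\sinh u^*\,\omega$ over $(b_j^*,b_{j+1}^*)$.

For collapsing intervals we argue as follows.
Let $D=e_i\cup e_{i+2}\cup\dots\cup e_{i+2r}$ with $i\geq1$ and $i+2r\leq k-2$.
Write $|g|=\varrho\,|h_D|^{(-1)^i}$, so that $\varrho$ collects the factors that do not come from the endpoints of $D$.
Adding the equations $\ell_j=0$ over $D$ and using \eqref{eq:id}, we see that
\begin{equation}\label{eq:mean}
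\text{the ranges of }\varrho\,(1-z^{-2})\text{ and }\varrho^{-1}(1-z^{-2})\text{ on }D\text{ have intersecting convex hulls.}
\end{equation}

\emph{No cluster converges to $1$.}
Such a cluster would be $\{1,\dots,l\}$, with $l<k$ because $m(b^*)>1$.
If $l$ is odd, then $u^*>0$ on the limit of $e_l$ by Lemma \ref{le:mono}, which contradicts $\ell_l=0$.
If $l$ is even, take $D=e_1\cup e_3\cup\dots\cup e_{l-1}$.
Then $\varrho$ is comparable to $(z-1)^{-1}$, which contradicts \eqref{eq:mean}.

\emph{An odd cluster $\{i,\dots,l\}$ is a singleton.}
Otherwise take $D=e_i\cup e_{i+2}\cup\dots\cup e_{l-2}$.
Then $\varrho$ is comparable to $|z-b_l|^{1/2}$ or to its inverse, which contradicts \eqref{eq:mean}.

\emph{Even clusters.}
Let $\{i,\dots,l\}$ be an even cluster with limit $t$.
Suppose first that $l<k$.
Then \eqref{eq:mean} with $D=e_i\cup\dots\cup e_{l-1}$ gives $u^*(t)=0$.
By Lemma \ref{le:mono}, $u^*$ has no zero on the limits of $e_{i-1}$ and $e_l$ in $(1,\infty)$.
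So neither $i-1$ nor $l$ lies in $\{1,\dots,k-2\}$, that is, $i=1$ and $l=k-1$.
Then $b_k^*=m(b^*)$, the point $t$ is the unique zero of $u^*$ in $(1,b_k^*)$, and $u^*<0$ on $(t,b_k^*)$.
This is case (iii).

Suppose next that $l=k$, so that $i$ is even.
From $\ell_{i-1}=0$ we see that $u^*$ vanishes in $(b_{i-1}^*,t)$.
Hence $u^*(t)>0$ by Lemma \ref{le:mono}.
If $i<k-1$, take $D=e_i\cup\dots\cup e_{k-3}$.
On $D$,
\[
\varrho=\bigl(e^{u^*(t)}+o(1)\bigr)\sqrt{\frac{b_k-z}{b_{k-1}-z}}\geq e^{u^*(t)}+o(1),
\]
which contradicts \eqref{eq:mean}.
So $i=k-1$, and \eqref{eq:id} gives $\ell_{k-1}=\pi w\,(1-t^{-2})(\sinh u^*(t)+o(1))$.
This is case (ii).
\end{proof}

Recall that a continuous map from an open subset of $\R^k$ to $\R^k$ with compact zero set has a Brouwer degree.
The degree is preserved by homotopies whose zeros stay in a compact set.

\begin{Lem}\label{le:deg}
Let $k$ be odd and $1<m_0<2$.
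The map $\Psi_k=(\ell_1,\dots,\ell_{k-1},m-m_0)$ on $\mathcal X_k$ has compact zero set and degree $\pm1$.
\end{Lem}

\begin{proof}
We have $\Psi_1=b_1-m_0$.
Let $k\geq3$, assume the lemma for $k-2$, and put $Z_0=Z\cap\{m=m_0\}$.
By Lemma \ref{le:cpt}, $Z_0$ becomes compact after adding at most one point, which is of type (iii) and has $w>0$.
By the same lemma there is $\delta>0$ such that $Z_0\cap\{w\leq\delta\}$ is compact and $\ell_{k-1}>0$ on $Z_0\cap\{0<w\leq\delta\}$.
We make three deformations, with parameter $s\in[0,1]$.

First replace $\ell_{k-1}$ by $(1-s)\ell_{k-1}+s(\delta-w)$.
All zeros lie in $Z_0\cap\{w\geq\delta,\ \ell_{k-1}\geq0\}$, which is a compact subset of $\mathcal X_k$ by Lemma \ref{le:cpt}.

Next keep the component $\delta-w$, and evaluate the other components at the point $(b_1,\dots,b_{k-1},b_{k-1}+(1-s)w)$.
At a zero we have $w=\delta$, and this point lies in the compact set $Z_0\cap\{w\leq\delta\}$.

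Put $b'=(b_1,\dots,b_{k-2})$. Up to order, the components are now
\[
\Psi_{k-2}(b'),\qquad\int_{b_{k-2}}^{b_{k-1}}2\sinh u\;\omega,\qquad\delta-w,
\]
where $u$ belongs to $b'$.
By Lemma \ref{le:mono}, the integral, as a function of $b_{k-1}$, first decreases from $0$ and then increases to $+\infty$.
So it has the sign of $b_{k-1}-\beta(b')$ for a continuous function $\beta(b')>b_{k-2}$.
Deform it linearly to $b_{k-1}-\beta(b')$, which does not change the zero set.
In the coordinates $(b',\,b_{k-1}-\beta(b'),\,w)$ the resulting map is a product, of degree $\pm\deg\Psi_{k-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:even}]
Take $m_1$ from Lemma \ref{le:sign} with $L=9k-7$, and fix $m_0\in(m_1,2)$.
The set
\[
\{b\in\mathcal X_k\mid\ell_1=\dots=\ell_{k-1}=0,\ m_1\leq m\leq2\}
\]
is compact, trivially for $k=1$ and by Lemma \ref{le:cpt} for $k\geq3$.
On this set, $p$ has the sign of $m-m_0$ where $m=m_1$ or $m=2$.
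Deforming $p$ linearly to $m-m_0$ and using Lemma \ref{le:deg}, we find that $(\ell_1,\dots,\ell_{k-1},p)$ has degree $\pm1$ on $\{m_1<m<2\}$.
So it has degree $\pm1$ on some open set $\Omega\Subset\mathcal X_k$, with no zeros on $\partial\Omega$.
In particular it has a zero, and Lemma \ref{le:red} gives the first assertion.

For the second, fix $\nu\in\Z$ and a large real number $B$.
Put $y(z)=z-1/z$ and replace the data by
\[
g^2=z\left(\frac{b_0z+1}{z-b_0}\right)^2\left(\frac{z(B-z)}{Bz+1}\right)^{2\nu}R(z),\qquad
\omega=\bigl(y-y(b_0)\bigr)\left(1-\frac{y}{y(B)}\right)^{|\nu|}\frac{dz}z,
\]
with $\eta=i\omega/g$ and $I$ as before.
Here $b_0>0$ is chosen so that $\omega$ has no residue.
This is a linear equation for $y(b_0)$, and $b_0\to1$ as $B\to\infty$.

Let $b\in\overline\Omega$.
The branch points are unchanged and \eqref{eq:I} still holds.
The zeros of $\omega$ at $b_0,-1/b_0,B,-1/B$ have the same orders as the zeros or poles of $g$ there, so there are no branch points of the surface.
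The data are real, $\omega$ is exact, $J^*\omega=-\omega$, $g^2\circ J=1/g^2$ and $g(i)^2=1$.
Hence Lemma \ref{le:red} remains valid.
As $B\to\infty$, the new functions \eqref{eq:lp} converge to the old ones uniformly on $\overline\Omega$.
So they have a common zero for large $B$.

At the puncture $z=\infty$, the form $\omega$ has a pole of order $2|\nu|+3$, and $g$ has a zero or a pole of order $|2\nu+1|$.
The maxface is therefore complete, with $\mu=2|\nu|+2+|2\nu+1|$.
The values $\nu=0,-1,1,-2,\dots$ give $\mu=3,5,7,9,\dots$.
\end{proof}

\section{Existence for odd genus}\label{sec:odd}

\begin{Thm}[Existence, odd genus]\label{th:odd}
For each $n\geq0$ and each even $\mu\geq4$, there is a one-ended complete nonorientable maxface of genus $2n+1$ whose end has multiplicity $\mu$.
\end{Thm}

The case $n=0$ is given by the M\"obius strips of \cite[Section 3]{FuL}, so we assume $n\geq1$.
We work on the cylinder $\mathcal C=\C/2\pi i\Z$, with coordinate $t$, $z=e^t$ and $I(t)=i\pi-\bar t$.
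For a holomorphic function $s$ put $s^*=\overline{s\circ I}$.
The data
\begin{equation}\label{eq:spin}
g=s^*/s,\qquad\eta=is^2dt
\end{equation}
satisfy \eqref{eq:I}, and we denote their form $\Phi$ by $\Phi[s]$.
We have $g^2\eta=i(s^*)^2dt$ and $\phi_3=2iss^*dt$.
The form $(1+|g|^2)^2|\eta|^2$ is a Riemannian metric exactly when $s$ and $s^*$ have no common zeros.

Let $\mathcal V$ be the complex span of $z^{-2},\dots,z^2$, and let $[\,\cdot\,]$ denote the constant term of a Laurent polynomial in $z$.
The real period of $\Phi[\sigma]$ around the cylinder is
\[
\mathcal R(\sigma)=-4\pi\bigl(\Re[\sigma^2],\,-\Im[\sigma^2],\,[\sigma\sigma^*]\bigr)\in\R^3.
\]
We first find a M\"obius strip with a self-tangency that can be pulled apart.

\begin{Lem}\label{le:base}
There are $\sigma_0\in\mathcal V$ and $a,b\in\mathcal C$, with $a,b,I(a),I(b)$ distinct, such that the following hold.
\begin{enumerate}
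\item[\rm(1)] $\mathcal R(\sigma_0)=0$, and $\sigma_0,\sigma_0^*$ have no common zeros in $\mathcal C$. Both have double poles at $z=\infty$, and $|\sigma_0^*/\sigma_0|<1$ there.
\item[\rm(2)] $\sigma_0^*(a)=0$ and $\sigma_0(b)=0$. The maxface $f_0=\Re\int\Phi[\sigma_0]$ satisfies $f_0(a)=f_0(b)$.
\item[\rm(3)] Put $A=\sigma_0(a)$, $B=\sigma_0^*(b)$, $K_a=(\sigma_0^*)'(a)/(iA^3)$ and $K_b=\sigma_0'(b)/(iB^3)$. Then $K=K_a-\overline{K_b}\neq0$.
\item[\rm(4)] Fix a path $\beta$ from $a$ to $b$ avoiding $I(a)$ and $I(b)$, and put $H(\sigma)=\Re\int_\beta\phi_3[\sigma]$. Then $(\mathcal R,H):\mathcal V\to\R^4$ is a submersion at $\sigma_0$.
\end{enumerate}
\end{Lem}

\begin{proof}
Put $y=\sinh t$ and
\begin{align*}
U&=2y^2-3y-1=\cosh2t-3\sinh t-2,\\
V&=(2y-1)\cosh t=\sinh2t-\cosh t.
\end{align*}
Then $U^*=U$, $V^*=-V$ and $[U^2]=[V^2]=0$.
Also $UV\,dt=d\varphi$ with $\varphi(y)=y^4-\frac83y^3+\frac12y^2+y$, so $[UV]=0$.
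The functions $U$ and $V$ have no common zeros, since $U\neq0$ at $y=1/2$ and at $y=\pm i$.
Hence $\sigma_0=U+\rho V$ satisfies (1) for every $\rho\in(0,1)$.

To choose $\rho$, let $t$ be real, and regard $G=U/V$ as a function of $y$. We have
\[
\frac{d\varphi}{dy}=(2y-1)U,\qquad
\frac{d\log|G|}{dy}=\frac{4y-3}{U}-\frac2{2y-1}-\frac y{1+y^2}.
\]
Let $y_0=(3-\sqrt{17})/4\in(-1/3,0)$ be the negative zero of $U$. Then
\begin{equation}\label{eq:slopes}
\begin{aligned}
&G>0,&&0<\frac{d\varphi}{dy}<\frac53,&&\frac{d\log G}{dy}>3&&\text{on }(y_0,0),\\
&0<G<1,&&\frac{d\varphi}{dy}\geq3,&&\frac{d\log G}{dy}<5&&\text{on }[2,\infty).
\end{aligned}
\end{equation}
In particular $\varphi>-5/9>-4/3=\varphi(2)$ on $[y_0,0]$.
So each $y\in[y_0,0]$ has a unique partner $\hat y>2$ with $\varphi(\hat y)=\varphi(y)$, and $\hat y$ is continuous in $y$.
Since $G(y_0)=0$ and $G(0)=1$, there is $y_1\in(y_0,0)$ whose partner $y_2$ satisfies $G(y_1)=G(y_2)$.
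Let $\rho\in(0,1)$ be this common value.
Let $t_1,t_2$ be real with $\sinh t_j=y_j$, and put $a=t_1$, $b=I(t_2)$.

The function $\sigma_0^*=V(G-\rho)$ vanishes at $t_1$ and $t_2$.
Along the real axis, $df_0=(0,-4\rho\,d\varphi,0)$.
So $f_0(t_1)=f_0(t_2)=f_0(b)$, which proves (2).
At $t_j$ we have $\sigma_0=2U$ and $(\sigma_0^*)'=\rho V\,d\log G/dt$. Therefore
\[
K_a=\frac1{8i\rho}\,\frac{d\log G}{d\varphi}(y_1),\qquad
\overline{K_b}=\frac1{8i\rho}\,\frac{d\log G}{d\varphi}(y_2).
\]
By \eqref{eq:slopes}, the first derivative exceeds $9/5$ and the second is less than $5/3$.
This proves (3).

The pairing $[\sigma\tilde\sigma]$ is nondegenerate on $\mathcal V$, and $\sigma_0,\sigma_0^*$ are linearly independent.
So $d\mathcal R$ is surjective at $\sigma_0$.
The function $Q=4y+3$ satisfies $Q^*=Q$ and $[UQ]=[VQ]=0$, so $d\mathcal R(iQ)=0$.
The variation of $\phi_3$ in the direction $iQ$ is $4\rho\,QV\,dt$. Hence
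\[
dH(iQ)=4\rho\int_{y_1}^{y_2}(4y+3)(2y-1)\,dy=4\rho\left(\tfrac83y^3+y^2-3y\right)\Big|_{y_1}^{y_2}>0,
\]
because $-1/3<y_1<0$ and $y_2>2$.
This proves (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:odd}]
\emph{Step 1: the Riemann surface.}
The zeros $h_1,\dots,h_n$ of the $n$th Hermite polynomial are real and distinct.
By Hermite's differential equation they satisfy
\begin{equation}\label{eq:herm}
\sum_{l\neq j}\frac1{h_j-h_l}=h_j.
\end{equation}
Choose $c\in\C$ with $c^2=-2/K$.
Our unknown $v=(\lambda,\xi,\zeta,\theta)\in\R^3\times\C^n\times\C^n\times\C^n$ ranges over a small closed ball centered at the point $v^0$ given by
\[
\lambda=0,\qquad\xi_j=ch_j,\qquad\zeta_j=\bar ch_j,\qquad\theta_j=1.
\]
Let $\eps>0$ be small and put $\eps'=\eps^2\log(1/\eps)$.
All estimates below are uniform in $v$ as $\eps\to0$. Define
\[
a_j=a+\frac{\eps\xi_j}{iA^2},\qquad b_j=b+\frac{\eps\zeta_j}{iB^2},\qquad\tau_j=\frac{\eps^2\theta_j}{iAB}.
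\]
Let $\mathcal P$ be the set of the $4n$ points $a_j,b_j,I(a_j),I(b_j)$.
Their mutual distances are at least $2c_0\eps$ for some $c_0>0$.
Let $p\mapsto p'$ be the involution of $\mathcal P$ which exchanges $a_j$ with $b_j$ and $I(a_j)$ with $I(b_j)$.
Define $\tau_p$ by
\[
\tau_{a_j}=\tau_j,\qquad\tau_{p'}=-\tau_p,\qquad\tau_{I(p)}=-\overline{\tau_p}.
\]
Remove the discs $|t-p|<|\tau_p|$ from $\mathcal C$, and identify $p+w$ with $p'-\tau_p^2/w$ for $|w|=|\tau_p|$.
The result $M$ is a Riemann surface of genus $2n$ with two punctures.
The map $I$ descends to $M$ and has no fixed points.

\medskip
\emph{Step 2: the Weierstrass data.}
By Lemma \ref{le:base} (4) there is $\tilde\sigma=\sigma_0+O(\eps')$ in $\mathcal V$, continuous in $\lambda$, with
\[
\mathcal R(\tilde\sigma)=\eps'\lambda,\qquad H(\tilde\sigma)=-4(n+1)\eps'.
\]
Put $\sigma=\tilde\sigma+\eps^2z^{\mu/2}$.
We correct $\sigma$ to a function $s$ such that
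\begin{equation}\label{eq:glue}
s(p+w)=\frac{\tau_p}w\,s\!\left(p'-\frac{\tau_p^2}w\right)\qquad(p\in\mathcal P,\ |w|=|\tau_p|).
\end{equation}
Let $r=(r_p)_{p\in\mathcal P}$ be a family of bounded holomorphic functions on $|w|<c_0\eps$, with the supremum norm $\|r\|$. Put
\[
u_p(w)=\frac{\tau_p}w\,r_{p'}\!\left(-\frac{\tau_p^2}w\right),\qquad
\hat u_p(t)=\lim_{N\to\infty}\sum_{|j|\leq N}u_p(t-p+2\pi ij).
\]
For $|w|\geq|\tau_p|$ we have $u_p(w)=\tau_pr_{p'}(0)/w+O(\eps^5\|r\|/|w|^2)$.
So the limit exists, and $\hat u_p(p+w)-u_p(w)$ is holomorphic and $O(\eps^2\|r\|)$ on the strip $|\Im w|\leq\pi$.
In particular, $\hat u_p$ is holomorphic at $z=0$ and $z=\infty$.
Consider the linear system
\begin{equation}\label{eq:fix}
r_p(w)=\sigma(p+w)+\bigl(\hat u_p(p+w)-u_p(w)\bigr)+\sum_{q\neq p}\hat u_q(p+w).
\end{equation}
The operator acting on $r$ on the right has norm $O(\eps)$.
So there is a unique solution.
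It is continuous in $v$, and $r_p(w)=\sigma(p+w)+O(\eps)$. Set
\[
s=\sigma+\sum_{q\in\mathcal P}\hat u_q.
\]
Then $s(p+w)=r_p(w)+u_p(w)$.
Since $\tau_{p'}=-\tau_p$, the right-hand side of \eqref{eq:glue} equals $u_p(w)+r_p(w)$, so \eqref{eq:glue} holds.

Since $\tau_{I(p)}=-\overline{\tau_p}$, the function $s^*$ is obtained from $\sigma^*$ by the same formulas, with $r_p^*(w)=\overline{r_{I(p)}(-\bar w)}$ in place of $r_p$.
So $s^*$ satisfies \eqref{eq:glue} as well.
The gluing map has derivative $\tau_p^2/w^2$.
Hence $s^2dt$, $ss^*dt$ and $(s^*)^2dt$ are holomorphic on $M$, and \eqref{eq:spin} defines Weierstrass data on $M$.

Let $\delta(t)=\min\{1,\operatorname{dist}(t,\mathcal P)\}$.
Outside the removed discs, $s-\sigma$ and $s^*-\sigma^*$ are $O(\eps^2/\delta)$.
By Lemma \ref{le:base} (2),
\begin{equation}\label{eq:r}
r_{a_j}=A+O(\eps),\qquad r^*_{b_j}=B+O(\eps),\qquad r^*_{a_j}=O(\eps),\qquad r_{b_j}=O(\eps).
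\end{equation}
Therefore, on small fixed discs around $a$ and $b$, and up to errors $O(\eps^2+\eps^3/\delta)$,
\begin{equation}\label{eq:near}
\begin{aligned}
&s=\sigma,&&s^*=\sigma^*+\sum_l\frac{\tau_lB}{t-a_l}&&\text{near }a,\\
&s^*=\sigma^*,&&s=\sigma-\sum_l\frac{\tau_lA}{t-b_l}&&\text{near }b.
\end{aligned}
\end{equation}
Evaluating \eqref{eq:fix} and its analogue for $s^*$ at $w=0$, we get
\begin{equation}\label{eq:XY}
\begin{aligned}
r^*_{a_j}(0)&=\eps AX_j+O(\eps'),&X_j&=K_a\xi_j+\sum_{l\neq j}\frac{\theta_l}{\xi_j-\xi_l},\\
r_{b_j}(0)&=\eps BY_j+O(\eps'),&Y_j&=K_b\zeta_j-\sum_{l\neq j}\frac{\theta_l}{\zeta_j-\zeta_l}.
\end{aligned}
\end{equation}

\medskip
\emph{Step 3: regularity and the end.}
We claim that $s$ and $s^*$ have no common zeros for small $\eps$.
Since $\delta$ is bounded below by a multiple of $\eps^2$, \eqref{eq:near} shows that $s\neq0$ near $a$ and $s^*\neq0$ near $b$, up to and including the gluing circles.
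Near $z=\infty$, the function $z^{-2}s^*$ converges uniformly to $z^{-2}\sigma_0^*$, which does not vanish there.
The points $I(a)$, $I(b)$ and $z=0$ are handled by symmetry.
On the remaining compact set, $s\to\sigma_0$ and $s^*\to\sigma_0^*$ uniformly.
This proves the claim.

At $z=\infty$ the function $s$ has a pole of order exactly $\mu/2$, and $|g|<1$.
So $\Phi[s]$ has a pole of order $\mu+1$ there.
It remains only to solve the period problem.

\medskip
\emph{Step 4: the periods.}
Let $\alpha_0$ be a fixed circle $\Re t=\mathrm{const}$ near $z=\infty$, and let $\alpha_j$ be the circle $|t-a_j|=|\tau_j|$.
Define a loop $\beta_j$ as follows.
It leaves $\alpha_j$ along a ray perpendicular to the line on which the $a_l$ lie when $v=v^0$.
At a fixed distance from $a$ it joins the path $\beta$.
It reaches the circle around $b_j$ along a similar ray, and closes up along that circle.
We choose $\beta_j$ continuously in $v$.
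Along the two rays, $\delta$ is comparable to the distance from $a_j$ or $b_j$, so $\int_{\beta_j}|dt|/\delta=O(\log(1/\eps))$.
These loops and their images under $I$ generate $H_1(M,\Z)$.
Since $I^*\Phi=\overline\Phi$, it suffices to consider $\alpha_0$, $\alpha_j$ and $\beta_j$.

For $\alpha_0$ we have
\begin{equation}\label{eq:P0}
\Re\oint_{\alpha_0}\Phi[s]=\eps'\lambda+O(\eps^2).
\end{equation}

On $\alpha_j$, write $s=r_{a_j}+u_{a_j}$, and similarly for $s^*$.
In the integral of a product of two such functions, only the mixed terms contribute.
By \eqref{eq:r} and the Schwarz lemma, the functions $r_p$ and $r_p^*$ differ from their values at $0$ by $O(\eps^2)$ on $|w|=|\tau_j|$.
Thus
\[
\oint_{\alpha_j}ss^*dt=2\pi i\tau_j\bigl(r_{a_j}(0)r^*_{b_j}(0)+r^*_{a_j}(0)r_{b_j}(0)\bigr)+O(\eps^4),
\]
and likewise for $s^2$ and $(s^*)^2$.
With \eqref{eq:r} and \eqref{eq:XY}, this gives
\begin{equation}\label{eq:PA}
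\begin{aligned}
\Re\oint_{\alpha_j}\phi_3&=-4\pi\eps^2\bigl(\Im\theta_j+o(1)\bigr),\\
\oint_{\alpha_j}dF&=4\pi i\eps^3\bigl(\theta_jX_j-\overline{\theta_jY_j}+o(1)\bigr).
\end{aligned}
\end{equation}

On $\beta_j$ we have $\Phi[s]-\Phi[\sigma_0]=O(\eps'+\eps^2/\delta)\,dt$, and this error integrates to $O(\eps')$.
For $f_0$, the form $dF$ equals $\overline{iA^2dt}$ at $a$ and $iB^2dt$ at $b$.
Since $f_0(a)=f_0(b)$, we obtain
\begin{equation}\label{eq:PB1}
\oint_{\beta_j}dF=\eps(\zeta_j-\bar\xi_j)+O(\eps').
\end{equation}

The vertical period on $\beta_j$ needs more precision.
On the part of $\beta_j$ near $a$ we have $\sigma=A+O(\eps+\delta)$, and $s^*$ is bounded.
So \eqref{eq:near} gives
\[
\phi_3[s]-\phi_3[\sigma]=\left(2\eps^2\sum_l\frac{\theta_l}{t-a_l}+O\!\left(\eps^2+\frac{\eps^3}\delta\right)\right)dt.
\]
The outward integral of $dt/(t-a_l)$ is $\log(1/\eps)+O(1)$ for $l\neq j$, and $2\log(1/\eps)+O(1)$ for $l=j$.
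Near $b$ both the sign of the sum and the direction of the path are reversed, so the contribution is the same.
The rest of $\beta_j$ contributes $O(\eps^2)$.
Finally, $\Re\int_{\beta_j}\phi_3[\sigma]=H(\tilde\sigma)+O(\eps^2)$, because $\phi_3[\sigma]=O(\eps)\,dt$ within distance $O(\eps)$ of $a$ and $b$.
Hence
\begin{equation}\label{eq:PB2}
\Re\oint_{\beta_j}\phi_3=4\eps'\left(\Re\Bigl(\theta_j+\sum_l\theta_l\Bigr)-(n+1)\right)+O(\eps^2).
\end{equation}

\medskip
\emph{Step 5: solving the period problem.}
Divide the periods \eqref{eq:P0}--\eqref{eq:PB2} by their leading factors.
We obtain a continuous map from the ball into $\R^{3+6n}$.
As $\eps\to0$, it converges uniformly to the map with components
\[
\lambda,\qquad\Im\theta_j,\qquad\Re\Bigl(\theta_j+\sum_l\theta_l\Bigr)-(n+1),\qquad\zeta_j-\bar\xi_j,\qquad\theta_jX_j-\overline{\theta_jY_j}.
\]
The first four groups are nondegenerate affine equations for $\lambda$, $\theta$ and $\zeta$, with solution $\lambda=0$, $\theta_j=1$, $\zeta_j=\bar\xi_j$.
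After this substitution the last group becomes
\[
K\xi_j+2\sum_{l\neq j}\frac1{\xi_j-\xi_l},
\]
which vanishes at $\xi_j=ch_j$ by \eqref{eq:herm}.
Its complex derivative there is $K$ times the matrix of the positive definite quadratic form
\[
\sum_jx_j^2+\sum_{j<l}\frac{(x_j-x_l)^2}{(h_j-h_l)^2}.
\]
Thus $v^0$ is a nondegenerate zero of the limit map, which has degree $\pm1$ on a sufficiently small ball.
For all small $\eps$ the periods therefore vanish at some $v$.
The resulting maxface on $M/\langle I\rangle$ is complete, has genus $2n+1$, and has one end, of multiplicity $\mu$.
\end{proof}

This completes the proof of Theorem \ref{th:main}.

\section{Symmetry}\label{sec:sym}
By a symmetry of a nonorientable maxface $f':M'\to\L^3$ we mean a conformal automorphism $S'$ of $M'$ such that $f'\circ S'=\tilde S\circ f'$ for some isometry $\tilde S$ of $\L^3$.
The dihedral groups of the surfaces in \cite{FK} grow with the genus.
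Our surfaces of least degree and even genus behave differently.

\begin{Prop}
Let $f'$ be a maxface given by the data \eqref{eq:data} as in Theorem \ref{th:even}, translated so that $z=b_k$ is mapped to the origin.
Its image contains the $x_1$-axis and the $x_2$-axis.
Its symmetry group has order four and is generated by $\kappa_1$ and $\kappa_2$ in \eqref{eq:kappa}.
\end{Prop}

\begin{proof}
Put $W=z+1/z$, so that $\phi_3=2i\,dW$ and $x_3=-2\Im W$.
By the proof of Lemma \ref{le:red}, $\kappa_1$ and $\kappa_2$ act as the half-turns about the $x_3$-axis and the $x_2$-axis.
The same proof shows that $e_0$ and $e_k$ are mapped into the $x_1$-axis and the $x_2$-axis, respectively.
Their images are connected and unbounded and reach the origin.
Together with their images under $\kappa_1$, they fill both axes.

Let $S$ be the lift of a symmetry to $\overline{M_b}$ which fixes the puncture $z=\infty$.
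After composing with $\kappa_2$ if necessary, $S$ is holomorphic.
The linear part of $\tilde S$ then preserves the limit direction $\C\cdot(1,-i,0)$ of $\Phi$.
So it is a rotation of the horizontal plane combined with $x_3\mapsto\pm x_3$.
Hence $g\circ S$ is a constant multiple of $g$, and $W\circ S=\pm W+C$ for some constant $C$.

Thus $S$ permutes the poles of $g$ in $M_b$, and also the zeros.
By Table \ref{tab}, the values of $W$ at the poles are $2$ and $(-1)^j(b_j+1/b_j)$, and the values at the zeros are their negatives.
The union of these two sets is symmetric about $0$, so $C=0$.
The first set contains $2$ but not $-2$, so $W\circ S=W$.
Since $S$ fixes $z=\infty$, it follows that $z\circ S=z$.
Therefore $S$ is the identity or $\kappa_1$.
\end{proof}

\end{document}
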